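\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lm}{\mathfrak{m}}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{re}[teo]{Remark}
\newtheorem{ex}[teo]{Example}
\newtheorem*{assN}{Assumption (N)}
\newtheorem*{assR}{Assumption (R)}

\title{The exact boundedness threshold for nonautonomous\\ degenerate logistic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize\noindent{\bf Abstract.}
We give a necessary and sufficient condition for the boundedness of the positive solutions of a parabolic logistic equation whose nonlinearity vanishes on a moving set $K(t)$. The logistic coefficient is any bounded nonnegative measurable function, and the critical case is included. The threshold for the growth rate is the least mean action, Dirichlet energy plus kinetic energy, of a probability density that travels with $K(t)$. This formula yields explicit criteria with optimal constants, and shows that a single critical speed separates unbounded from bounded solutions.\par}

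\section{Introduction}

This paper is concerned with the problem
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
u_t-\Delta u=\lambda u-n(t,x)u^\rho, & x\in\Omega,\ t>0,\\
u=0, & x\in\partial\Omega,\ t>0,\\
u(0,x)=u_0(x), & x\in\Omega.
\end{array}\right.
\end{equation}
Here $\Omega\subset\R^N$ is a smooth bounded domain, $\rho>1$, $\lambda\in\R$, the function $n\geq0$ is bounded and measurable, and $0\leq u_0\in L^\infty(\Omega)$ is not identically zero. We write
$$K(t)=\{x\in\overline\Omega:\ n(t,x)=0\},$$
and $\lambda_1^G$ stands for the first Dirichlet eigenvalue of $-\Delta$ in an open set $G$. If $u$ is a population density, $K(t)$ is a moving sanctuary in which crowding has no effect. The question is whether the sanctuary lets the population grow beyond every bound.

\medskip
For $n=n(x)$ with compact zero set $K_0$, the answer was found by Arrieta, Pardo and Rodr\'iguez-Bernal \cite{APR}. Let $\lambda_0(K_0)$ be the limit of the first eigenvalues of shrinking neighbourhoods of $K_0$. Then solutions are bounded for $\lambda<\lambda_0(K_0)$ and unbounded for $\lambda\geq\lambda_0(K_0)$.

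There is also a sharp result when $n$ is periodic in time. Following Du and Peng \cite{DP} and Daners and Thornett \cite{DT}, it was shown by Aleja, Ant\'on and L\'opez-G\'omez \cite{AAL}, and under minimal regularity by Daners and Zeaiter \cite{DZ}, that a positive periodic solution exists exactly when $\lambda$ lies strictly between $\lambda_1^\Omega$ and the limit as $\gamma\to\infty$ of the principal periodic eigenvalue of $\partial_t-\Delta+\gamma n$.

General time dependence was taken up by Arrieta, Molina-Rodr\'iguez and Santos \cite{AMS}, whose paper is our starting point. They obtain three main sufficient conditions. Solutions are bounded if $\lambda$ stays uniformly below the first eigenvalue of a neighbourhood of $\bigcup_{|s-t|\leq\tau_0}K(s)$ \cite[Theorem 5.7]{AMS}. They are bounded for every $\lambda$ if $K(t)$ jumps a definite distance at bounded intervals \cite[Theorem 5.11]{AMS}. They are unbounded if $K(t)$ contains congruent, overlapping copies of a set $G$ with $\lambda_1^G<\lambda$, each for a long enough time \cite[Theorem 6.1]{AMS}. These conditions show that both the shape and the velocity of $K(t)$ matter, but they leave a gap, even for a rotating sector.

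\medskip
We close this gap for every $n$. Consider probability densities $\psi^2(t,\cdot)$, with $\psi(t,\cdot)\in H^1_0(\Omega)$, which are transported by a velocity field $v$, and put
\begin{equation}\label{intro}
\lambda^*=\lim_{T\to\infty}\ \lim_{\eps\to0}\ \inf\left\{\frac1T\int_s^{s+T}\!\!\!\int_\Omega\Big(|\nabla\psi|^2+\frac14|v|^2\psi^2\Big)\ :\ s\geq0,\ \int_s^{s+T}\!\!\!\int_\Omega n\psi^2\leq\eps\right\}.
\end{equation}
The first term in the integrand measures the size of the sanctuary, and the second is the cost of keeping up with it. Our main result, Theorem \ref{main}, states that for $\lambda>\lambda_1^\Omega$
$$\left\{\begin{array}{ll}
\lambda<\lambda^* &\Rightarrow\ \mbox{all solutions are bounded},\\
\lambda\geq\lambda^* &\Rightarrow\ \mbox{all solutions are unbounded}.
\end{array}\right.$$
No periodicity, continuity or nondegeneracy of $n$ is required. For $\lambda\leq\lambda_1^\Omega$ solutions are trivially bounded.

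\medskip
Several ideas come from earlier work. The penalization by $\gamma n$ is taken from the periodic theory quoted above. In place of the periodic eigenvalue we use a uniform decay exponent; see Berestycki, Nadin and Rossi \cite{BNR} and Li, Lou and Wang \cite{LLW} for the theory of such exponents and of principal Floquet bundles. The functional in \eqref{intro}, and its minimization by the product of a forward and a backward solution, are familiar from the dynamic formulation of the Schr\"odinger bridge problem \cite{CGP,GLR}, and are related to the Donsker--Varadhan formula \cite{DV}. Monotonicity in the frequency was proved for periodic coefficients by Liu, Lou, Peng and Zhou \cite{LLPZ}. For the heat equation in smooth periodic domains, Allwright \cite{All} proved this monotonicity, a lower bound by the averaged first eigenvalue, and, for moving intervals, bounds involving the velocity and acceleration of the endpoints. To the best of our knowledge, the dichotomy for nonperiodic $n$ is new, and formula \eqref{intro} for the threshold is new even for periodic $n$.

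\medskip
The paper is organized as follows.

Section \ref{sec2} collects standard facts and defines $\lambda^*$ precisely.

Section \ref{sec3} expresses the norm of a linear evolution operator as an exact minimum of the action.

Section \ref{sec4} contains the main theorem. It also shows that, under two mild assumptions, $\lambda^*$ depends only on the sets $K(t)$ and is the space-time analogue of $\lambda_0(K_0)$.

In Section \ref{sec5} we prove an explicit lower bound for $\lambda^*$. This one inequality contains both boundedness theorems of \cite{AMS}. It replaces the worst eigenvalue by an average and adds a term due to the motion.

In Section \ref{sec6} we prove an explicit upper bound. For instance, a set $G$ translated with speed at most $c$ produces unbounded solutions as soon as $\lambda\geq\lambda_1^G+c^2/4$, and the constant $1/4$ is optimal.

Finally, in Section \ref{sec7} we run an arbitrary motion at speed $\omega$. The threshold is a nondecreasing concave function of $\omega^2$, and we compute its limit as $\omega\to\infty$. We then settle the rotating sector and the pulsating ball of \cite[Section 4]{AMS}.

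\section{Preliminaries}\label{sec2}

\subsection{Linear problems and comparison}

Let $\phi_1>0$ be the first eigenfunction in $\Omega$, with $\max\phi_1=1$, and let $e^{t\Delta}$ be the Dirichlet heat semigroup. By smoothing and the Hopf lemma, for each $t>0$,
\begin{equation}\label{heat}
|e^{t\Delta}f|\leq C_t\|f\|_{L^2}\,\phi_1,\qquad\quad e^{t\Delta}f\geq c_{t,f}\,\phi_1\quad\mbox{if }0\leq f\not\equiv0,
\end{equation}
with $c_{t,f}>0$. For a bounded potential $V(t,x)$, let $U_V(t,s)$ be the evolution operator of $w_t-\Delta w+Vw=0$ with Dirichlet conditions. It preserves positivity, it is compact in $L^2(\Omega)$ for $t>s$, and
\begin{equation}\label{comp}
e^{-(t-s)\sup V}e^{(t-s)\Delta}f\leq U_V(t,s)f\leq e^{-(t-s)\inf V}e^{(t-s)\Delta}f,\qquad f\geq0.
\end{equation}
Operator norms $\|\cdot\|$ are taken in $L^2(\Omega)$. By the $L^q$ theory \cite[Chapter IV]{LSU}, solutions belong to $W^{2,1}_q$ for all $q<\infty$ away from the initial time. The same holds up to the initial time if the datum is itself the value of such a solution at a later time.

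Problem \eqref{eq} has a unique global solution and obeys the comparison principle, and $0\leq u(t)\leq e^{\lambda t}e^{t\Delta}u_0$; see \cite[Section 2]{AMS}. We call $u$ \emph{bounded} if $\sup_{t\geq 0}\|u(t)\|_{L^\infty}<\infty$. This always holds when $\lambda\leq\lambda_1^\Omega$.

\begin{lem}\label{perm}
If $\lambda>\lambda_1^\Omega$ and $u$ is a bounded solution, there are $c,C>0$ such that $c\phi_1\leq u(t)\leq C\phi_1$ for all $t\geq1$.
\end{lem}

\begin{proof}
We have $u(1)=e^\lambda U_V(1,0)u_0$ with $V=nu^{\rho-1}$, so $u(1)\geq c\phi_1$ by \eqref{heat} and \eqref{comp}. Decrease $c$ until $\|n\|_\infty c^{\rho-1}\leq\lambda-\lambda_1^\Omega$. Then $c\phi_1$ is a subsolution, which gives the lower bound. The upper bound follows from $u(t)\leq e^\lambda e^\Delta u(t-1)$ and \eqref{heat}.
\end{proof}

\subsection{Paths of densities}

For a bounded open interval $I\subset(0,\infty)$ write $Q_I=I\times\Omega$.

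\begin{defi}
A \emph{path} on $I$ is a pair $P=(\psi,v)$ with the following properties: $0\leq\psi\in L^2(I;H^1_0(\Omega))$; $\|\psi(t)\|_{L^2}=1$ for a.e.\ $t$; $v$ is a measurable vector field with $\psi v\in L^2(Q_I)$; and
\begin{equation}\label{cont}
\iint_{Q_I}\psi^2(\zeta_t+v\cdot\nabla\zeta)=0\qquad\mbox{for all }\zeta\in C_c^\infty(I\times\R^N).
\end{equation}
Its \emph{Dirichlet energy}, \emph{kinetic energy} and \emph{exposure} are
$$D(P)=\iint_{Q_I}|\nabla\psi|^2,\qquad J(P)=\frac14\iint_{Q_I}\psi^2|v|^2,\qquad E(P)=\iint_{Q_I}n\psi^2,$$
and its \emph{action} is $A(P)=D(P)+J(P)$. We denote by $\cP_T$ the set of all paths on all intervals of length $T$.
\end{defi}

The Gagliardo--Nirenberg inequality gives
\begin{equation}\label{GN}
\iint_{Q_I}\psi^{2+4/N}\leq C_N\,D(P).
\end{equation}

We shall often use Fekete's lemma: if $a:(0,\infty)\to[0,\infty]$ is superadditive, then $\lim_{T\to\infty}a(T)/T=\sup_{T>0}a(T)/T$. The restriction of a path to a subinterval is a path. Hence, with $\inf\emptyset=\infty$, the functions
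$$b(T,\eps)=\inf\{A(P):\ P\in\cP_T,\ E(P)\leq\eps\},\qquad b(T)=\lim_{\eps\downarrow0}b(T,\eps)$$
are superadditive in $T$, and \eqref{intro} reads
\begin{equation}\label{lstar}
\lambda^*=\lim_{T\to\infty}\frac{b(T)}T=\sup_{T>0}\frac{b(T)}T\in[\lambda_1^\Omega,\infty].
\end{equation}
For locally integrable $f\geq0$ we shall also use the \emph{least mean} of Nadin and Rossi \cite{NR},
$$\lm(f)=\lim_{T\to\infty}\ \inf_{s\geq0}\frac1T\int_s^{s+T}f=\sup_{T>0}\ \inf_{s\geq0}\frac1T\int_s^{s+T}f .$$

\begin{lem}\label{compact}
Let $P_k=(\psi_k,v_k)$ be paths on a fixed interval $I$ with bounded action. There is a path $P=(\psi,v)$ such that, along a subsequence, $\psi_k\to\psi$ in $L^2(Q_I)$, $D(P)\leq\liminf D(P_k)$ and $J(P)\leq\liminf J(P_k)$.
\end{lem}

\begin{proof}
The sequence $\psi_k^2$ is bounded in $L^2(I;W^{1,1}(\Omega))$. The fluxes $\psi_k^2v_k$ are bounded in $L^2(I;L^1)$, so by \eqref{cont} the derivatives $\partial_t\psi_k^2$ are bounded in $L^2(I;H^{-m}(\Omega))$ for $m>1+N/2$. The embedding $W^{1,1}\subset L^1$ is compact and $L^1\subset H^{-m}$. By the Aubin--Lions lemma \cite[Corollary 4]{Simon}, a subsequence of $\psi_k^2$ converges in $L^1(Q_I)$, say to $\psi^2$ with $\psi\geq0$. As $|\psi_k-\psi|^2\leq|\psi_k^2-\psi^2|$, we get $\psi_k\to\psi$ in $L^2(Q_I)$.

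We may also assume that $\psi_k\rightharpoonup\psi$ in $L^2(I;H^1_0)$ and $\psi_kv_k\rightharpoonup q$ in $L^2(Q_I)$. Put $v=q/\psi$ where $\psi>0$, and $v=0$ elsewhere. Then $\psi_k^2v_k\rightharpoonup\psi q=\psi^2v$ in $L^1$, so \eqref{cont} passes to the limit. Since $|\psi v|\leq|q|$, both inequalities follow from weak lower semicontinuity.
\end{proof}

\section{A variational principle}\label{sec3}

The link between paths and the equation is the following time-dependent form of Rayleigh's principle.

\begin{teo}\label{ray}
Let $I=(s,s+T)$ and $V\in L^\infty(Q_I)$. Then
$$-\log\|U_V(s+T,s)\|=\min\Big\{A(P)+\iint_{Q_I}V\psi^2:\ P=(\psi,v)\mbox{ is a path on }I\Big\}.$$
\end{teo}

\begin{proof}
Adding a constant to $V$ changes both sides by the same amount. We may therefore assume that $U=U_V(s+T,s)$ has norm one, and we must show that the minimum is zero.

Since $U$ is compact and preserves positivity, there is $f_0\geq0$ with $\|f_0\|_{L^2}=1$ and $U^*Uf_0=f_0$. Set $f(t)=U_V(t,s)f_0$ and $g(t)=U_V(s+T,t)^*f(s+T)$. Then
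$$f_t=\Delta f-Vf,\qquad g_t=-\Delta g+Vg,\qquad \int_\Omega f(t)g(t)=1,$$
and $f=g$ at both $t=s$ and $t=s+T$. Thus each of $f,g$ starts from the final value of the other. It follows that $f,g\in W^{2,1}_q(Q_I)$ for all $q<\infty$, so that $f$, $g$ and their gradients are continuous on $\overline{Q_I}$. By \eqref{heat} and \eqref{comp} it also follows that
\begin{equation}\label{fg}
c\phi_1\leq f,g\leq C\phi_1\qquad\mbox{in }Q_I.
\end{equation}

For $\eps>0$ define
$$h=\frac12\log\frac{g+\eps}{f+\eps},\qquad X=\frac{\nabla f}{f+\eps},\qquad Y=\frac{\nabla g}{g+\eps},\qquad V_\eps=\frac V2\Big(\frac f{f+\eps}+\frac g{g+\eps}\Big).$$
The equations for $f$ and $g$ give
$$h_t=V_\eps-\tfrac12\dv(X+Y)-\tfrac12(|X|^2+|Y|^2),\qquad\nabla h=\tfrac12(Y-X).$$
The function $h$ vanishes on the whole boundary of the cylinder $Q_I$, so it belongs to the space-time Sobolev space $W_0^{1,N+2}(Q_I)$.

Let $P=(\psi,v)$ be any path. By \eqref{GN}, both $\psi^2$ and $\psi^2v$ lie in $L^{(N+2)/(N+1)}(Q_I)$. By density we may take $\zeta=h$ in \eqref{cont}. Integrating by parts in $x$, we get
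$$\iint_{Q_I}\Big(V_\eps\psi^2+\psi\nabla\psi\cdot(X+Y)-\tfrac12\psi^2(|X|^2+|Y|^2)+\tfrac12\psi^2v\cdot(Y-X)\Big)=0.$$
Since $\frac12(|X|^2+|Y|^2)=\frac14|X+Y|^2+\frac14|Y-X|^2$, this is the same as
\begin{equation}\label{squares}
A(P)+\iint_{Q_I}V_\eps\psi^2=\iint_{Q_I}\Big(\big|\nabla\psi-\tfrac12\psi(X+Y)\big|^2+\tfrac14\psi^2\big|v-(Y-X)\big|^2\Big).
\end{equation}
As $\eps\to0$, $V_\eps\to V$ pointwise and boundedly. Hence $A(P)+\iint V\psi^2\geq0$.

Now take
$$\psi=\sqrt{fg},\qquad v=\frac{\nabla g}g-\frac{\nabla f}f,\qquad\mbox{so that}\quad\nabla\psi=\frac\psi2\Big(\frac{\nabla f}f+\frac{\nabla g}g\Big).$$
By \eqref{fg}, $\nabla\psi$ and $\psi v$ are bounded. The flux $\psi^2v=f\nabla g-g\nabla f$ vanishes on $\partial\Omega$, and its divergence is $-(fg)_t$. So $(\psi,v)$ is a path. By \eqref{fg} again, $\psi X\to\psi\nabla f/f$ and $\psi Y\to\psi\nabla g/g$ pointwise and boundedly. For this path the right-hand side of \eqref{squares} therefore tends to zero.
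\end{proof}

For $\gamma>0$ let
$$b_\gamma(T)=-\log\sup_{s\geq0}\|U_{\gamma n}(s+T,s)\|,\qquad\mu(\gamma)=\lim_{T\to\infty}\frac{b_\gamma(T)}T=\sup_{T>0}\frac{b_\gamma(T)}T.$$
Here $b_\gamma$ is nonnegative and superadditive, so Fekete's lemma applies.

\begin{cor}\label{pen}
We have $\lambda^*=\sup_{\gamma>0}\mu(\gamma)$.
\end{cor}

\begin{proof}
By Theorem \ref{ray}, $b_\gamma(T)=\inf_{\cP_T}(A+\gamma E)$. Hence
$$\min\{b(T,\eps),\gamma\eps\}\leq b_\gamma(T)\leq b(T,\eps)+\gamma\eps\qquad\mbox{for all }\gamma,\eps>0,$$
so $\sup_\gamma b_\gamma(T)=b(T)$. Divide by $T$ and exchange the suprema over $T$ and $\gamma$.
\end{proof}

\section{A necessary and sufficient condition}\label{sec4}

\subsection{The threshold}

We can now prove the main result.

\begin{teo}\label{main}
Let $n\geq0$ be bounded and measurable, let $\lambda>\lambda_1^\Omega$, and let $\lambda^*$ be given by \eqref{lstar}.
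\begin{itemize}
\item[i)] If $\lambda<\lambda^*$, there are $C,\sigma>0$ such that every solution of \eqref{eq} satisfies
$$\|u(t)\|_{L^\infty}\leq Ce^{-\sigma t}\|u_0\|_{L^\infty}+C,\qquad t\geq0.$$
\item[ii)] If $\lambda\geq\lambda^*$, every solution of \eqref{eq} is unbounded.
\end{itemize}
\end{teo}

\begin{proof}
i) By Corollary \ref{pen} there are $\gamma,T,\sigma>0$ with $b_\gamma(T)\geq(\lambda+\sigma)T$. Write $U=U_{\gamma n}$. Iterating, we find $\|U(t,s)\|\leq Ce^{-(\lambda+\sigma)(t-s)}$ for $t\geq s\geq0$. The same estimate holds in $L^\infty(\Omega)$ with a larger constant: use the maximum principle if $t-s\leq1$, and \eqref{heat}, \eqref{comp} on the last unit of time otherwise. Now
$$u_t-\Delta u+\gamma nu-\lambda u=n(\gamma u-u^\rho)\leq\|n\|_\infty\gamma^{\rho/(\rho-1)}=:C_\gamma.$$
Since $U$ preserves positivity,
$$0\leq u(t)\leq e^{\lambda t}U(t,0)u_0+C_\gamma\int_0^te^{\lambda(t-s)}U(t,s)1\,ds,$$
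and the estimate follows.

\smallskip
ii) Suppose that some solution satisfies $u\leq M$. We show that $\lambda<\lambda^*$. With the constants of Lemma \ref{perm}, put $w=u-\frac c2\phi_1$. For $t\geq1$ we have $\frac c2\phi_1\leq w\leq C\phi_1$ and $u\leq2w$. Set
$$\gamma=2M^{\rho-1},\qquad\sigma=\frac{c(\lambda-\lambda_1^\Omega)}{2C}>0.$$
Then, for $t\geq1$,
$$w_t-\Delta w=\lambda w+\frac c2(\lambda-\lambda_1^\Omega)\phi_1-nu^\rho\geq(\lambda+\sigma)w-\gamma nw.$$
By comparison,
$$U_{\gamma n}(t,s)\phi_1\leq\frac{2C}c\,e^{-(\lambda+\sigma)(t-s)}\phi_1,\qquad t\geq s\geq1.$$
Moreover, $|U_{\gamma n}(s+1,s)f|\leq C_1\|f\|_{L^2}\phi_1$ for all $s\geq0$, by \eqref{heat} and \eqref{comp}. Together these give $\|U_{\gamma n}(s+T,s)\|\leq C'e^{-(\lambda+\sigma)T}$ for all $s\geq0$ and $T\geq1$. Therefore $\lambda^*\geq\mu(\gamma)\geq\lambda+\sigma$.
\end{proof}

\begin{re}
The threshold does not depend on $\rho$. Part ii) says that $\limsup_{t\to\infty}\|u(t)\|_{L^\infty}=\infty$, and in general this cannot be improved to a limit. Indeed, let $n=0$ on longer and longer time intervals, separated by unit intervals on which $n=1$. Then $\lambda^*=\lambda_1^\Omega$. Yet comparison with $W'=\lambda W-W^\rho$ bounds $u$ by a fixed constant at the end of each unit interval.
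\end{re}

\subsection{The threshold in terms of the sets $K(t)$}

Let $\cK=\{(t,x):t\geq0,\ x\in K(t)\}$. Denote by $\cK_\delta$ its open $\delta$-neighbourhood in $\R^{1+N}$. For a measurable set $S\subset\R^{1+N}$ define
$$\Lambda(S)=\lim_{T\to\infty}\frac1T\inf\{A(P):\ P\in\cP_T,\ \psi=0\mbox{ a.e.\ outside }S\}.$$
The limit is again a supremum over $T$. In analogy with $\lambda_0(K_0)$, put
$$\Lambda_0(\cK)=\lim_{\delta\downarrow0}\Lambda(\cK_\delta)=\sup_{\delta>0}\Lambda(\cK_\delta).$$
We use two assumptions. The first is implied by the nondegeneracy assumption of the same name in \cite{AMS}. Distances to the empty set are infinite.

\begin{assN}
The sets $K(t)$ are compact, and for each $\eta>0$ there is $\nu_\eta>0$ such that $n(t,x)\geq\nu_\eta$ whenever $d(x,K(t))\geq\eta$.
\end{assN}

\begin{assR}
$\displaystyle\lim_{\delta\downarrow0}\ \sup_{s\geq0}\iint_{\cK_\delta\cap Q_{(s,s+1)}}n=0$.
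\end{assR}

\begin{re}\label{reR}
Assumption (R) clearly holds if $n$ is uniformly continuous. By dominated convergence, it holds if $\cK$ is periodic and $\overline\cK\setminus\cK$ is a null set, which allows jumps. It also holds if $K(t)$ is the image of a compact set $K_0$ under a uniformly continuous family of rigid motions. In that case each time slice of $\cK_\delta$ lies in a $\delta'$-neighbourhood of $K(t)$, where $\delta'\to0$ with $\delta$, and the measure of the $\delta'$-neighbourhood of $K_0$ tends to that of $K_0$.
\end{re}

\begin{teo}\label{geom}
\begin{itemize}
\item[i)] If {\rm(N)} holds, then $\lambda^*\geq\Lambda_0(\cK)$.
\item[ii)] If {\rm(R)} holds, then $\lambda^*\leq\Lambda_0(\cK)$.
\item[iii)] We always have $\lambda^*\leq\Lambda(\cK)$, with equality if $n$ is periodic in time.
\end{itemize}
In particular, if {\rm(N)} and {\rm(R)} hold and $\lambda>\lambda_1^\Omega$, solutions are bounded if and only if $\lambda<\Lambda_0(\cK)$.
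\end{teo}

\begin{proof}
We begin with a construction used in i) and iii). Suppose that $\lambda^*<\infty$ and fix $T$. Choose paths $P_k$ on intervals $(s_k,s_k+T)$ with $E(P_k)\to0$ and $A(P_k)\to b(T)$. Translate them to $Q=Q_{(0,T)}$, and call $\psi_k$ their translated first components. By Lemma \ref{compact} we may assume that $\psi_k\to\psi$ in $L^2(Q)$, where $P=(\psi,v)$ is a path with $A(P)\leq b(T)\leq\lambda^*T$.

\smallskip
i) Fix $\delta>0$ and divide $Q$ into finitely many measurable cells of diameter less than $\delta/2$. Let $F_k$ be the union of the cells that meet $\cK_{\delta/2}-(s_k,0)$. Along a subsequence, $F_k$ is a fixed set $F$. By (N),
$$\iint_{Q\setminus F}\psi_k^2\leq E(P_k)/\nu_{\delta/2}\to0,$$
so $\psi=0$ a.e.\ outside $F$. Since $F+(s_k,0)\subset\cK_\delta$, a translate of $P$ is admissible in the definition of $\Lambda(\cK_\delta)$. As $T$ is arbitrary, $\Lambda(\cK_\delta)\leq\lambda^*$.

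\smallskip
ii) Suppose that $\Lambda_0(\cK)<\infty$ and fix $T$. For each $\delta$ there is a path $P_\delta$, on an interval $I_\delta$ of length $T$, which vanishes outside $\cK_\delta$ and has $A(P_\delta)\leq\Lambda_0(\cK)T+\delta$. By H\"older's inequality and \eqref{GN},
$$E(P_\delta)\leq\|n\|_{L^{(N+2)/2}(\cK_\delta\cap Q_{I_\delta})}\big(C_NA(P_\delta)\big)^{N/(N+2)}.$$
This tends to zero with $\delta$, by (R) and the boundedness of $n$. Hence $b(T)\leq\Lambda_0(\cK)T$.

\smallskip
iii) A path vanishing outside $\cK$ has zero exposure, which gives the inequality. If $n$ is periodic, we may assume in the construction above that $s_k\to s$. Then $n(s_k+\cdot,\cdot)\to n(s+\cdot,\cdot)$ weakly$^*$ in $L^\infty(Q)$, while $\psi_k^2\to\psi^2$ in $L^1(Q)$. So the translate of $P$ to $(s,s+T)$ has zero exposure, that is, it vanishes a.e.\ outside $\cK$. Thus $\Lambda(\cK)\leq\lambda^*$.
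\end{proof}

\begin{ex}[(N) alone does not determine the threshold]
For $t\in[j-1,j)$, let $K(t)$ be a finite set which is $1/j$-dense in $\overline\Omega$. Both $n=1-\chi_{K(t)}$ and $n=d(x,K(t))$ satisfy (N). For the first, every path in $\cP_T$ has exposure $T$, so $\lambda^*=\infty$. For the second, the stationary path $(\phi_1/\|\phi_1\|_{L^2},0)$ on $(s,s+T)$ has exposure tending to zero as $s\to\infty$, so $\lambda^*=\lambda_1^\Omega$. Thus no criterion in terms of the sets alone can be necessary and sufficient under (N) only.
\end{ex}

\section{Boundedness}\label{sec5}

By Theorem \ref{main}, every lower bound for $\lambda^*$ is a boundedness criterion. Let
$$G_\delta(t)=\{x\in\Omega:\ d(x,K(t))<\delta\},$$
with the convention $\lambda_1^\emptyset=\infty$. The next result requires no continuity of $t\mapsto K(t)$.

\begin{teo}\label{lower}
Assume {\rm(N)}. Let $\delta,h>0$, and let $\ell,r\geq0$ be bounded measurable functions such that
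$$\ell(t)\leq\lambda_1^{G_\delta(t)},\qquad r(t)\leq d\big(K(t),K(t+h)\big),\qquad t\geq0.$$
Then
\begin{equation}\label{low}
\lambda^*\geq\lm\Big(\ell+\frac{r^2}{4h^2}\Big).
\end{equation}
In particular, all solutions are bounded if $\lambda$ is smaller than the right-hand side.
\end{teo}

\begin{proof}
Let $L$ be an upper bound for $\ell$ and $r$, and let $\eta>0$. Let $P=(\psi,v)$ be a path on $I=(s,s+T)$ with $T>h$. Put $e(t)=\int_\Omega n\psi^2\,dx$ and $k(t)=\|\psi(t)v(t)\|_{L^2}$. By (N), for every $\theta>0$,
\begin{equation}\label{mass}
\int_{\{d(x,K(t))\geq\theta\}}\psi^2(t,x)\,dx\leq e(t)/\nu_\theta.
\end{equation}

We first estimate the Dirichlet energy. For fixed $t$ take a function $0\leq\chi\leq1$ with $|\nabla\chi|\leq4/\delta$, equal to $1$ where $d(x,K(t))\leq\delta/2$ and to $0$ where $d(x,K(t))\geq3\delta/4$. Then $\chi\psi(t)\in H^1_0(G_\delta(t))$, and \eqref{mass} gives
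$$\ell(t)\Big(1-\frac{e(t)}{\nu_{\delta/2}}\Big)\leq\int_\Omega|\nabla(\chi\psi)|^2\leq(1+\eta)\int_\Omega|\nabla\psi|^2+\Big(1+\frac1\eta\Big)\frac{16\,e(t)}{\delta^2\nu_{\delta/2}}.$$
Hence, with $C_\eta$ independent of $P$,
\begin{equation}\label{lowD}
\int_I\ell\leq(1+\eta)D(P)+C_\eta E(P).
\end{equation}

Next we estimate the kinetic energy. If $\zeta=\zeta(x)$ is smooth and $|\nabla\zeta|\leq1$, then by \eqref{cont} the function $t\mapsto\int\zeta\psi^2$ has a weak derivative bounded in absolute value by $k(t)$. Apply this to a countable family of such functions which is uniformly dense among the $1$-Lipschitz functions on $\overline\Omega$. We find that, for a.e.\ $t\in(s,s+T-h)$ and all $1$-Lipschitz $\zeta$,
$$\int_\Omega\zeta\psi^2(t+h)-\int_\Omega\zeta\psi^2(t)\leq\int_t^{t+h}k.$$
Choose $\zeta(x)=\min\{d(x,K(t)),r(t)\}$. This function takes values in $[0,L]$. It is at most $\eta$ within distance $\eta$ of $K(t)$, and at least $r(t)-\eta$ within distance $\eta$ of $K(t+h)$. By \eqref{mass},
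$$r(t)\leq\int_t^{t+h}k+2\eta+\frac L{\nu_\eta}\big(e(t)+e(t+h)\big).$$
If $0\leq r\leq L$ and $r\leq y+z$ with $y,z\geq0$, then $r^2\leq y^2+2Lz$. Use this together with $(\int_t^{t+h}k)^2\leq h\int_t^{t+h}k^2$, and integrate in $t$. On the remaining interval of length $h$, bound $r$ by $L$. The result is
\begin{equation}\label{lowJ}
\int_Ir^2\leq4h^2J(P)+hL^2+4L\eta T+\frac{4L^2}{\nu_\eta}E(P).
\end{equation}

Combine \eqref{lowD} and \eqref{lowJ}, minimize over paths with $E(P)\leq\eps$, and let $\eps\to0$. This gives
$$\inf_{s\geq0}\int_s^{s+T}\Big(\ell+\frac{r^2}{4h^2}\Big)\leq(1+\eta)b(T)+\frac{L^2}{4h}+\frac{L\eta T}{h^2}.$$
Divide by $T$, let $T\to\infty$, and then let $\eta\to0$.
\end{proof}

\begin{re}
Taking $r=0$ and $\ell$ constant for large $t$ recovers \cite[Theorem 5.7]{AMS}. Inequality \eqref{low} needs only a neighbourhood of $K(t)$ itself, not of the sets at nearby times. It also allows $\lambda$ to exceed $\lambda_1^{G_\delta(t)}$ most of the time, provided it stays below the least mean.

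In the situation of \cite[Theorem 5.11]{AMS}, the sets just before and just after certain times $t_j$ are at distance at least $d_0>0$, and $t_{j+1}-t_j$ is bounded below and at most $\Xi$. For small $h$ take $\ell=0$, $r=d_0$ on the intervals $(t_j-h,t_j)$, and $r=0$ elsewhere. Then \eqref{low} gives $\lambda^*\geq d_0^2/(4h\Xi)$. Letting $h\to0$ we obtain $\lambda^*=\infty$, which is the conclusion of that theorem.
\end{re}

\section{Unboundedness}\label{sec6}

In the opposite direction, it suffices to exhibit one path. The simplest choice is a fixed profile carried along by the sanctuary.

\begin{teo}\label{upper}
Let $G\subset\R^N$ be a bounded open set, and let $\Phi(t)y=\xi(t)+a(t)R(t)y$. Assume that $\xi(t)\in\R^N$, $a(t)>0$ and the orthogonal matrices $R(t)$ are locally Lipschitz in $t\geq0$, and that $\Phi(t)G\subset\Omega\cap K(t)$ for all $t$. Then, for every $0\leq\phi\in H^1_0(G)$ with $\|\phi\|_{L^2}=1$,
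\begin{equation}\label{up}
\lambda^*\leq\lm\left(\frac1{a(t)^2}\int_G|\nabla\phi|^2dy+\frac14\int_G|\dot\Phi(t)y|^2\phi^2dy\right).
\end{equation}
In particular, if $\xi(t)+G\subset\Omega\cap K(t)$ for all $t$, every solution is unbounded when $\lambda>\lambda_1^\Omega$ and
$$\lambda\geq\lambda_1^G+\tfrac14\,\lm\big(|\dot\xi|^2\big).$$
\end{teo}

\begin{proof}
Define $\psi(t,\Phi(t)y)=a(t)^{-N/2}\phi(y)$ and $v(t,\Phi(t)y)=\dot\Phi(t)y$ for $y\in G$, and extend both by zero. For a test function $\zeta$,
$$\int_\Omega\psi^2(\zeta_t+v\cdot\nabla\zeta)\,dx=\frac d{dt}\int_G\zeta(t,\Phi(t)y)\phi^2(y)\,dy.$$
So $(\psi,v)$ is a path on every bounded interval. Its exposure is zero, and its action is the time integral of the function inside $\lm$ in \eqref{up}. This proves \eqref{up}. For the last statement, let $\phi$ be a first eigenfunction of $G$ and apply Theorem \ref{main}.
\end{proof}

Thus ``moving slowly'' has an explicit meaning. It is enough that the mean square speed be at most $4(\lambda-\lambda_1^G)$ on some sequence of time intervals whose lengths tend to infinity. The speed at other times is irrelevant.

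\begin{ex}[A ball moving around a ring]
Let $N\geq2$ and $K(t)=\overline{B(\xi(t),r_0)}\subset\Omega$, where $\xi$ runs with constant speed $c$ along a circle of radius $R>r_0$. Assume (N), and write $B=B(0,r_0)$. Put $\theta=(r_0/R)^{1/3}$ and $h=2R\theta/c$. Then
$$\frac{d(K(t),K(t+h))}h\geq\frac{2R\sin\theta-2r_0}h=c\,\frac{\sin\theta-\theta^3}\theta\geq c\Big(1-\frac76\theta^2\Big).$$
Theorem \ref{lower}, with $\delta\to0$, and Theorem \ref{upper} give, for every $c>0$,
$$\lambda_1^B+\frac{c^2}4\Big(1-\frac76\Big(\frac{r_0}R\Big)^{2/3}\Big)_+^2\leq\lambda^*\leq\lambda_1^B+\frac{c^2}4.$$
Letting $r_0/R\to0$ shows that the factor $1/4$ cannot be improved in either \eqref{low} or \eqref{up}. For a thin ring, the transition takes place near the speed $2\sqrt{\lambda-\lambda_1^B}$, familiar from models of a habitat shifting along a line \cite{BDNZ}.
\end{ex}

\section{The critical speed}\label{sec7}

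We now keep the sequence of shapes fixed and change only the speed at which it is traversed. For $\omega>0$ let $\lambda^*(\omega)$ be the threshold of the coefficient $n(\omega t,x)$. Define
$$\lambda_\infty=\inf\Big\{\int_\Omega|\nabla\phi|^2:\ \phi\in H^1_0(\Omega),\ \|\phi\|_{L^2}=1,\ \lm\Big(\int_\Omega n(\cdot,x)\phi^2(x)\,dx\Big)=0\Big\}.$$

\begin{teo}\label{speed}
Let $n\geq0$ be bounded and measurable.
\begin{itemize}
\item[i)] Either $\lambda^*(\omega)=\infty$ for all $\omega$, or $\lambda^*(\omega)$ is a finite, continuous, nondecreasing and concave function of $\omega^2$.
\item[ii)] $\lambda^*(\omega)\to\lambda_\infty$ as $\omega\to\infty$.
\item[iii)] For each $\lambda>\lambda_1^\Omega$ there is $\omega^*\in[0,\infty]$ such that the solutions with coefficient $n(\omega t,x)$ are bounded if and only if $\omega>\omega^*$. Moreover, $\omega^*<\infty$ if and only if $\lambda<\lambda_\infty$.
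\end{itemize}
\end{teo}

\begin{proof}
i) The map $(\psi,v)\mapsto(\psi(\omega t,x),\omega v(\omega t,x))$ is a bijection from $\cP_T$ onto $\cP_{T/\omega}$. It divides $D$ by $\omega$ and multiplies $J$ by $\omega$. The exposure of the new path to $n(\omega t,x)$ is $E/\omega$. Therefore
\begin{equation}\label{om}
\lambda^*(\omega)=\lim_{T\to\infty}\ \lim_{\eps\downarrow0}\ \frac1T\inf\{D(P)+\omega^2J(P):\ P\in\cP_T,\ E(P)\leq\eps\},
\end{equation}
where both limits are also suprema. It follows that
$$\lambda^*(\omega)\leq\lambda^*(\omega')\leq(\omega'/\omega)^2\lambda^*(\omega)\qquad\mbox{for }\omega\leq\omega'.$$
This gives the alternative, the monotonicity and the continuity. An infimum of affine functions of $\omega^2$ is concave, and concavity survives pointwise limits.

\smallskip
ii) If $\phi$ is admissible for $\lambda_\infty$, the stationary path $(|\phi|,0)$ has arbitrarily small exposure on suitable intervals of any given length. Hence $\lambda^*(\omega)\leq\lambda_\infty$.

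Conversely, suppose that $L=\sup_\omega\lambda^*(\omega)<\infty$ and fix $T$. By \eqref{om} there are $P_k\in\cP_T$ with
$$D(P_k)+k^2J(P_k)\leq LT+1/k,\qquad E(P_k)\leq1/k.$$
After translation to $(0,T)$, Lemma \ref{compact} gives a limit path with $J=0$ and $D\leq LT$. By \eqref{cont}, its first component is a function $\phi_T(x)$ independent of time. We have $\|\phi_T\|_{L^2}=1$ and $\|\nabla\phi_T\|_{L^2}^2\leq L$. Since the densities converge in $L^1$ and $n$ is bounded,
$$\inf_{s\geq0}\int_s^{s+T}\!\!\!\int_\Omega n\phi_T^2=0.$$
Choose $T_j\to\infty$ such that $\phi_{T_j}\to\phi$ in $L^2$ and weakly in $H^1_0$. For fixed $T$ and $T_j\geq T$,
$$\inf_{s\geq0}\int_s^{s+T}\!\!\!\int_\Omega n\phi^2\leq T\|n\|_\infty\|\phi^2-\phi_{T_j}^2\|_{L^1}\to0.$$
So $\phi$ is admissible, and $\lambda_\infty\leq L$.

\smallskip
iii) By i), the set $\{\omega>0:\lambda^*(\omega)>\lambda\}$ has the form $(\omega^*,\infty)$. By ii), it is nonempty exactly when $\lambda<\lambda_\infty$. Now apply Theorem \ref{main}.
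\end{proof}

We finish with two configurations for which \cite{AMS} leaves a range of $\lambda$ undecided.

\begin{ex}[The pulsating ball]
As in \cite[Example 4.6]{AMS}, let $n=1-\chi_{K(t)}$, where $K(t)\subset\Omega$ is a closed ball with fixed centre and radius $a(t)=r_0(1+|\sin\omega t|)$. Write $B=B(0,r_0)$. It is shown there that solutions are bounded for $\lambda<\lambda_1^B/4$ and unbounded for $\lambda>\lambda_1^B$.

The mean of $(1+|\sin t|)^{-2}$ is $4/(3\pi)$, and the mean of $\dot a^2$ is $r_0^2\omega^2/2$. Theorem \ref{lower}, with $r=0$ and $\delta\to0$, and Theorem \ref{upper}, with $G$ the unit ball, give
$$\frac4{3\pi}\lambda_1^B\leq\lambda^*(\omega)\leq\frac4{3\pi}\lambda_1^B+\frac{r_0^2\omega^2}8.$$
The time average of $n$ is positive exactly outside the smallest ball, so $\lambda_\infty=\lambda_1^B$. Hence the threshold rises continuously from $\frac4{3\pi}\lambda_1^B$ to $\lambda_1^B$ as $\omega$ goes from $0$ to $\infty$. Every $\lambda$ strictly between these two values has a finite positive critical frequency.
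\end{ex}

For the rotating sector of \cite[Example 4.7]{AMS}, let $N=2$, $\overline{B(0,r_0)}\subset\Omega$ and $0<\alpha<2\pi$. In polar coordinates put $S=\{0<r<r_0,\ |\theta|<\alpha/2\}$, and let $K(t)$ be $\overline S$ rotated through the angle $\omega t$. Denote by $\Theta(\beta)$ the first Dirichlet eigenvalue of $-\Delta+\beta^2|x|^2$ in $S$.

\begin{cor}
For every $n$ with these zero sets that satisfies {\rm(N)}, the threshold is the same number $\lambda^*(\omega)$, and
\begin{equation}\label{sector}
\Theta\Big(\frac\omega{2\sqrt{1+\alpha^2}}\Big)\leq\lambda^*(\omega)\leq\Theta\Big(\frac\omega2\Big).
\end{equation}
If $\lambda\leq\lambda_1^S$, solutions are bounded for every $\omega>0$. If $\lambda>\lambda_1^S$, there is $\omega^*(\lambda)\in(0,\infty)$ such that solutions are unbounded for $\omega\leq\omega^*(\lambda)$ and bounded for $\omega>\omega^*(\lambda)$. As $\lambda\to\infty$,
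$$\frac\alpha{\alpha+\pi}+o(1)\leq\frac{\omega^*(\lambda)}\lambda\leq\frac{\alpha\sqrt{1+\alpha^2}}{\alpha+\pi}+o(1).$$
\end{cor}

\begin{proof}
Assumption (R) holds by Remark \ref{reR}, so $\lambda^*=\Lambda_0(\cK)$ for every such $n$. We may thus take $n=1-\chi_{K(t)}$. This coefficient is periodic, so $\lambda^*=\Lambda(\cK)$ by Theorem \ref{geom}. The upper bound in \eqref{sector} is \eqref{up} with $G=S$, since $|\dot\Phi(t)y|=\omega|y|$.

For the lower bound, let $P\in\cP_T$ vanish outside $\cK$. Let $F$ be a smooth $2\pi$-periodic function with $F(\theta)=\theta$ for $|\theta|\leq\alpha/2$, and put $\zeta=-r^2F(\theta-\omega t)$. This function is of class $C^1$, and on $\cK$
$$|\zeta|\leq\pi r_0^2,\qquad\zeta_t=\omega r^2,\qquad|\nabla\zeta|^2\leq(1+\alpha^2)r^2.$$
By \eqref{cont}, the bounded function $t\mapsto\int\zeta\psi^2$ has derivative $\int\psi^2(\zeta_t+v\cdot\nabla\zeta)$. Young's inequality then gives
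$$2\pi r_0^2\geq\iint\psi^2(\zeta_t+v\cdot\nabla\zeta)\geq\frac\omega2\iint r^2\psi^2-\frac{2(1+\alpha^2)}\omega J(P).$$
With $\beta=\omega/(2\sqrt{1+\alpha^2})$, this implies $J(P)\geq\beta^2\iint r^2\psi^2-\pi\omega r_0^2$. For a.e.\ $t$, the function $\psi(t)$ belongs to $H^1_0$ of the rotated sector, because the sector is a Lipschitz domain. Hence $A(P)\geq\Theta(\beta)T-\pi\omega r_0^2$, which proves \eqref{sector}.

The function $\Theta$ is continuous and strictly increasing on $[0,\infty)$, with $\Theta(0)=\lambda_1^S$. By scaling, $\Theta(\beta)/\beta$ is the first eigenvalue of $-\Delta+|x|^2$ in $\sqrt\beta\,S$. As $\beta\to\infty$ it decreases to the first eigenvalue in the infinite sector. This equals $2(1+\pi/\alpha)$, with eigenfunction $r^{\pi/\alpha}e^{-r^2/2}\cos(\pi\theta/\alpha)$.

So $\lambda^*(\omega)>\lambda_1^S$ for all $\omega>0$, and $\lambda^*(\omega)$ tends to $\lambda_1^S$ as $\omega\to0$ and to infinity as $\omega\to\infty$. The remaining statements follow from Theorem \ref{speed}, the identity $\lambda^*(\omega^*(\lambda))=\lambda$ and \eqref{sector}.
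\end{proof}

\end{document}
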